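\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\m}[1]{\boldsymbol{#1}}
\newcommand{\ve}[1]{\mathbf{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Secret-Key Capacity of the Symmetric Gaussian\\
Multiterminal Source with Rate-Limited Discussion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the largest rate at which $L$ terminals observing equally
correlated Gaussian sources can generate a secret key, when their
interactive public discussion is limited in total rate. The answer has
a closed form for every $L$, every correlation and every rate. It is
attained by a single round of simultaneous messages. The method also
settles the problem at large rates for a class of asymmetric sources,
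and gives the sum rate of a many-encoder source-coding problem under
logarithmic loss. The converse augments a Gaussian copy of the source
with a variable that makes its components conditionally independent.
\end{abstract}

\section{Introduction}

The subject of this paper is secret-key agreement among several
terminals with a limited budget for communication. Each of $L$
terminals observes one component of a memoryless Gaussian vector
source. The terminals converse over a public channel, for as many
rounds as they wish, using $R$ nats per sample in all. They must then
agree on a key that is nearly independent of the conversation. We ask
for the largest possible key rate, which we call the \emph{key
capacity} $C^\star(R)$. Our main case is the symmetric source, in which
all pairs of components have the same correlation.

There is an obvious scheme. Each terminal quantizes its observation
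with a Gaussian test channel and announces a bin index. Each terminal
then decodes all of the quantized sequences, using its own observation
as side information, and hashes them to obtain the key. No terminal
listens before it speaks.

We show that nothing does better, and we compute $C^\star(R)$. Three
conclusions follow.
\begin{enumerate}
\item[(\emph{i})] Interaction does not increase the key capacity.
\item[(\emph{ii})] For $L \ge 3$, a single speaker is strictly
suboptimal at every positive rate, although one speaker suffices for
$L = 2$.
\item[(\emph{iii})] The marginal return on discussion is
$\theta^2/(1-\theta^2)$ for every $L$, where $\theta$ is the
correlation between the sources given their quantized versions.
\end{enumerate}

The model is due to Maurer~\cite{Maurer} and to Ahlswede and
Csisz\'ar~\cite{AC}. With unlimited discussion, the capacity for any
number of terminals was found by Csisz\'ar and Narayan~\cite{CN04}, and
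for Gaussian sources by Nitinawarat and Narayan~\cite{NN}. With limited
discussion, most of what is known concerns two terminals. Csisz\'ar and
Narayan~\cite{CN00} solved the one-way problem, Watanabe and
Oohama~\cite{WO} solved its Gaussian version, and Tyagi~\cite{Tyagi}
and Liu, Cuff and Verd\'u~\cite{LCV17} treated several rounds. For
three or more terminals there are bounds for general sources and exact
results for certain combinatorial ones~\cite{MKS,CMKZ}, and the case of
a single speaker is solved~\cite{LCV15}. To our knowledge, the function
$C^\star(\cdot)$ was not known for the symmetric Gaussian source for
any $L \ge 3$ and any nonzero correlation.

Our starting point is the idea that Wagner, Tavildar and
Viswanath~\cite{WTV} used for two-encoder source coding, and which they
trace to Ozarow. One adjoins to the source a Gaussian variable that is
no part of the code and that makes the observations conditionally
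independent. Among the many such variables, one picks the one matched
to the conjectured optimum. We apply this augmentation to an
independent Gaussian copy of the source, and then rotate the copy
gradually into the source. The result is an entropy inequality for $L$
random vectors (Theorem~\ref{extremal}). For $L = 2$ it is a form of
Courtade's strong entropy power inequality~\cite{Courtade}, so the
two-terminal case of our converse should be credited to him. The
contribution here is the case $L \ge 3$.

Section~\ref{formulation} states the problem and the main result.
Section~\ref{direct} evaluates the scheme described above.
Section~\ref{prelim} reduces the converse to the entropy inequality,
which is proved in Section~\ref{proof}. Sections~\ref{unequal}
and~\ref{logloss} apply it to asymmetric sources and to source coding
under logarithmic loss. Section~\ref{remarks} concludes.

Vectors and matrices are in boldface, $\ve{e}_k$ is the $k$th unit
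vector, $\ve{1}$ is the all-ones vector, and $[L] = \{1,\ldots,L\}$.
Logarithms are natural. We write
$T(\ve{y}) = \sum_k h(y_k) - h(\ve{y})$ for the total correlation, and
$T(\ve{y}|v)$ for its conditional version.

\section{Problem Formulation and Main Result}
\label{formulation}

Let $L \ge 2$, and let $\ve{y}^n$ consist of $n$ independent copies of
a zero-mean Gaussian vector $\ve{y} = (y_1,\ldots,y_L)$ with
nonsingular covariance matrix $\m{K}$. Terminal $k$ observes $y_k^n$
and a private random variable $q_k$. The variables
$\ve{y}^n, q_1,\ldots,q_L$ are independent.

In a \emph{protocol}, the terminals take turns broadcasting
finite-valued messages $f_1,\ldots,f_m$, where $m$ is arbitrary and may
depend on $n$. Each message is a function of its sender's observations
and of the earlier messages. Let $f = (f_1,\ldots,f_m)$. Terminal $k$
then computes a key $s_k \in \{1,\ldots,S\}$ from $(y_k^n,q_k,f)$.

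\begin{defn}
The pair $(R,C)$ is \emph{achievable} if for every $\epsilon > 0$ and
all large $n$ there is a protocol such that
\begin{align*}
H(f) & \le n(R+\epsilon), & \Pr(s_1 = \cdots = s_L) & \ge 1-\epsilon, \\
\log S & \ge n(C-\epsilon), & \log S - H(s_1|f) & \le \epsilon.
\end{align*}
The \emph{key capacity} is
$C^\star(R) = \sup\{C : (R,C) \text{ is achievable}\}$.
\end{defn}

The source is \emph{symmetric} if
\[
\m{K} = (1-\rho)\m{I} + \rho \ve{1}\ve{1}^T,
\qquad -\frac{1}{L-1} < \rho < 1 .
\]
Independent sources yield no key, so we take $\rho \ne 0$. For $\theta$
with $0 < \theta/\rho \le 1$, let
\[
\beta(\theta) = \log \frac{1+(L-1)\theta}{1+(L-1)\rho}
\]
and
\begin{align}
\label{Rtheta}
R(\theta) & = \frac{L}{2} \left[ \log \frac{\rho}{\theta}
   + \frac{L-2}{L-1}\, \beta(\theta) \right], \\
\label{Ctheta}
C(\theta) & = \frac{1}{2} \left[ \log \frac{1-\theta}{1-\rho}
   + \frac{\beta(\theta)}{L-1} \right].
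\end{align}
Differentiation gives
\begin{equation}
\label{slopes}
\frac{dR}{d \log|\theta|} = - \frac{L(1+\theta)}{2(1+(L-1)\theta)},
\qquad
\frac{dC}{dR} = \frac{\theta^2}{1-\theta^2}.
\end{equation}
In particular, $R(\theta)$ increases from $0$ to $\infty$ as $\theta$
moves from $\rho$ to $0$. The following theorem therefore covers every
rate.

\begin{theorem}
\label{main}
For the symmetric source and every $\theta$ with
$0 < \theta/\rho \le 1$,
\[
C^\star(R(\theta)) = C(\theta).
\]
\end{theorem}

For $L = 2$ we have $\theta = \rho e^{-R}$, and the theorem gives the
one-way capacity
$\frac12 \log[(1-\rho^2 e^{-2R})/(1-\rho^2)]$ of~\cite{WO}. For any
$L$, a protocol with one speaker cannot exceed this value, since it is
also a protocol for the speaker and one listener. For $L \ge 3$, the
first derivative in~(\ref{slopes}) is less than $-1$. Hence
$|\theta| > |\rho| e^{-R}$ for $R > 0$, and the second derivative
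formula shows that $C^\star(R)$ is strictly larger than it is for two
terminals. This is conclusion~(\emph{ii}).

\section{Direct Part}
\label{direct}

A \emph{test channel} is a vector $\ve{u}$ with
$u_k = \sqrt{\lambda_k}\, y_k + z_k$, where $\lambda_k \ge 0$ and the
$z_k$ are independent standard Gaussian variables, independent of
$\ve{y}$. The covariance matrix of $\ve{y}$ given $\ve{u}$ is
\[
\m{D} = (\m{K}^{-1} + \m{\Lambda})^{-1}, \qquad
\m{\Lambda} = \diag(\lambda_1,\ldots,\lambda_L).
\]
The scheme of the introduction yields the following bound, for any
$\m{K}$. It combines known coding theorems, and its proof is in
Appendix~\ref{directapp}.

\begin{prop}
\label{inner}
Let $\ve{u}$ be a test channel, and suppose that
\begin{equation}
\label{decode}
\sum_{k \in B} R_k \ge I(\ve{y}_B;\ve{u}_B|\ve{u}_{B^c},y_j)
\quad \text{for all $j$ and all $B \subseteq [L]\setminus\{j\}$.}
\end{equation}
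Then $(R, I(\ve{y};\ve{u}) - R)$ is achievable, where $R = \sum_k R_k$.
\end{prop}

Two combinations of mutual informations will occur throughout:
\begin{align}
\label{cdef}
c(\ve{u}) & = \frac{\sum_k I(y_k;\ve{u}) - I(\ve{y};\ve{u})}{L-1}
  = \frac{T(\ve{y}) - T(\ve{y}|\ve{u})}{L-1}, \\
\label{rdef}
r(\ve{u}) & = \frac{\sum_k I(\ve{y};\ve{u}|y_k)}{L-1}
  = I(\ve{y};\ve{u}) - c(\ve{u}).
\end{align}
The rates
\begin{equation}
\label{rates}
R_k = I(y_k;\ve{u}) - c(\ve{u})
\end{equation}
sum to $r(\ve{u})$, and they satisfy~(\ref{decode}) with equality when
$|B| = L-1$. Thus $(r(\ve{u}),c(\ve{u}))$ is achievable whenever they
also satisfy~(\ref{decode}) for the smaller sets.

\begin{lemma}
\label{evaluate}
Let the source be symmetric and let $0 < \theta/\rho \le 1$. There is a
$\lambda \ge 0$ for which the test channel with
$\m{\Lambda} = \lambda\m{I}$ has
$\m{D} = d\,[(1-\theta)\m{I} + \theta\ve{1}\ve{1}^T]$ for some $d > 0$.
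For this test channel,
$(r(\ve{u}),c(\ve{u})) = (R(\theta),C(\theta))$, and this pair is
achievable.
\end{lemma}

\begin{proof}
By symmetry, $\m{D}$ has the stated form for some correlation
coefficient. This coefficient is continuous in $\lambda$, equals $\rho$
at $\lambda = 0$, and tends to zero as $\lambda \to \infty$. This gives
the first claim.

The matrix $(1-\theta)\m{I} + \theta\ve{1}\ve{1}^T$ has determinant
$(1+(L-1)\theta)(1-\theta)^{L-1}$, so~(\ref{cdef}) gives
$c(\ve{u}) = C(\theta)$. Since $\m{D}^{-1}$ and $\m{K}^{-1}$ agree off
the diagonal,
\[
\frac{\theta}{d(1-\theta)(1+(L-1)\theta)}
  = \frac{\rho}{(1-\rho)(1+(L-1)\rho)}.
\]
Substituting $I(y_k;\ve{u}) = -\frac12 \log d$ in~(\ref{rates}) gives
$R_k = R(\theta)/L$.

The right-hand side of~(\ref{decode}) equals
$h(\ve{u}|y_j) - h(\ve{u}_{B^c}|y_j) - |B|\, h(z_1)$. By symmetry it
depends only on $|B|$, and by the submodularity of entropy it is convex
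in $|B|$. It agrees with the linear function $|B| R(\theta)/L$ at
$|B| = 0$ and at $|B| = L-1$. Hence~(\ref{decode}) holds for all $B$.
\end{proof}

\section{Converse Preliminaries}
\label{prelim}

Fix a protocol whose keys agree with probability at least $1-\epsilon$.
Let $v = (f,s_1)$, and define $c(v)$ and $r(v)$ by~(\ref{cdef})
and~(\ref{rdef}) with $(\ve{y}^n,v)$ in place of $(\ve{y},\ve{u})$. The
next lemma is all that we need to know about protocols. Its ingredients
are standard~\cite{CN04,CN08,MKS}.

\begin{lemma}
\label{protocol}
For each value $a$ of $v$, there are nonnegative functions
$\varphi_{k,a}$ such that
\begin{equation}
\label{product}
\Pr(v = a|\ve{y}^n) = \prod_{k=1}^L \varphi_{k,a}(y_k^n).
\end{equation}
Moreover, with $\eta = \log 2 + \epsilon \log S$,
\[
r(v) \le H(f) + 2\eta
\qquad \text{and} \qquad
H(s_1|f) \le c(v) + 2\eta .
\]
\end{lemma}

\begin{proof}
Let $\tilde{y}_k = (y_k^n,q_k)$. The event $v = a$ occurs exactly when
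each terminal, on hearing the earlier messages listed in $a$, produces
the outputs listed in $a$. It is thus an intersection of $L$ events,
the $k$th of which depends only on $\tilde{y}_k$. Averaging over the
independent $q_k$ gives~(\ref{product}).

Expand $\sum_k H(f|\tilde{y}_k)$ by the chain rule. For each message,
the term belonging to its sender vanishes, so the sum is at most
$(L-1)H(f)$. Fano's inequality gives
$H(s_1|f,\tilde{y}_k) \le \eta$, and therefore
\begin{equation}
\label{interactive}
\sum_k H(v|\tilde{y}_k) \le (L-1)H(f) + L\eta .
\end{equation}
The bound on $r(v)$ follows, since $L \le 2(L-1)$ and
\[
I(\ve{y}^n;v|y_k^n) \le I(\ve{y}^n;v,q_k|y_k^n)
 = I(\ve{y}^n;v|\tilde{y}_k) \le H(v|\tilde{y}_k).
\]
Next, $H(s_1|f) = H(v) - H(f)$, so~(\ref{interactive}) gives
\begin{align*}
(L-1) H(s_1|f) - L\eta
 & \le \sum_k I(\tilde{y}_k;v) - H(v) \\
 & = (L-1)c(v) + \sum_k I(q_k;v|y_k^n) - I(\ve{q};v|\ve{y}^n).
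\end{align*}
By independence,
$I(\ve{q};v|\ve{y}^n) \ge \sum_k I(q_k;v,\ve{y}^n)
\ge \sum_k I(q_k;v|y_k^n)$.
\end{proof}

By~(\ref{product}), conditioning on $v$ multiplies the Gaussian density
by one factor for each terminal. We need an entropy inequality for
densities of this kind.

\begin{defn}
A positive definite $L \times L$ matrix $\m{M}$ is \emph{balanced} if
it has unit diagonal and exactly two distinct eigenvalues
$\kappa_1 > \kappa_2$. Its \emph{weight} is
\[
\omega = (\kappa_1 + \kappa_2 - \kappa_1\kappa_2)^{-1}.
\]
\end{defn}

A balanced matrix satisfies $\kappa_1 > 1 > \kappa_2$ and
\begin{equation}
\label{quadratic}
\m{M}^2 = (\kappa_1+\kappa_2)\m{M} - \kappa_1\kappa_2 \m{I}.
\end{equation}
Thus $1/\omega = \sum_j M_{kj}^2$ for every $k$, and
$1/L < \omega < 1$. The correlation matrix in Lemma~\ref{evaluate} is
balanced, with $1/\omega = 1+(L-1)\theta^2$.

We regard a point of $(\mathbb{R}^n)^L$ as a list
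$\m{\xi} = (\xi_1,\ldots,\xi_L)$ of $n$-vectors. On this space,
$\mathcal{N}(\m{\Sigma})$ denotes the law of $n$ independent zero-mean
Gaussian $L$-vectors with covariance matrix $\m{\Sigma}$.

\begin{theorem}
\label{extremal}
Let $\m{M}$ be balanced with weight $\omega$, and let
$\m{\xi}^\circ \sim \mathcal{N}(\m{M})$. Suppose that the law of
$\m{\xi}$ has finite relative entropy with respect to
$\mathcal{N}(\m{M})$, and that its density with respect to
$\mathcal{N}(\m{M})$ is a product
$\psi(\m{\xi}) = \prod_k \psi_k(\xi_k)$. Then
\begin{equation}
\label{extremalineq}
\omega \sum_{k=1}^L h(\xi_k) - h(\m{\xi})
 \ge \omega \sum_{k=1}^L h(\xi_k^\circ) - h(\m{\xi}^\circ).
\end{equation}
\end{theorem}

The dimension $n$ is arbitrary, and there is no covariance constraint
on $\m{\xi}$.

\section{Proof of the Main Result}
\label{proof}

We first prove Theorem~\ref{extremal}. Appendix~\ref{limitapp} shows
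that we may take each $\psi_k$ to be bounded above and bounded away
from zero. For a random $\ve{g}$ in $(\mathbb{R}^n)^L$, let
$\langle \ve{g} \rangle$ be the $L \times L$ matrix with entries
$E[g_i \cdot g_j]$.

\subsection{The Augmentation}

Fix $b \in (0,\kappa_2]$, to be chosen later, and let
$\m{N} = \m{M} - b\m{I} \succeq 0$. Under a reference measure $P_0$, let
\[
\ve{w} \sim \mathcal{N}(\m{M}), \qquad
\ve{x} \sim \mathcal{N}(\m{N}), \qquad
\ve{z} \sim \mathcal{N}(b\m{I})
\]
be independent. Then $\ve{x}+\ve{z}$ is a copy of $\ve{w}$ whose $L$
components are conditionally independent given $\ve{x}$. For
$0 \le t \le 1$, let
\[
\m{\xi}_t = \sqrt{1-t}\,\ve{w} + \sqrt{t}\,(\ve{x}+\ve{z}),
\]
which has law $\mathcal{N}(\m{M})$ under $P_0$. We write $E_0$ for
expectation under $P_0$, and $E$ for expectation under the probability
measure $\psi(\m{\xi}_t)\,dP_0$. Under the latter, $\m{\xi}_t$ has the
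law of $\m{\xi}$.

For $A \subseteq [L]$, define
\[
p_A = E_0[\psi(\m{\xi}_t)|\ve{w}_A,\ve{x}], \qquad
D_A(t) = E_0[p_A \log p_A].
\]
We abbreviate $\{k\}$ to $k$ in subscripts and superscripts. Let
\[
\m{B} = \omega \m{M}^2 - \m{M}, \qquad
\m{X} = \m{M}^{-1}\big(\langle\m{\xi}\rangle - n\m{M}\big)\m{M}^{-1}.
\]
By the definition of $\omega$, the diagonal of $\m{B}$ is zero.
Finally, let
\[
\Phi(t) = D_{[L]}(t) - \omega \sum_k D_k(t)
  + (\omega L - 1) D_\emptyset(t) + \frac{1-t}{2} \tr(\m{B}\m{X}).
\]

\begin{lemma}
\label{endpoints}
The function $\Phi$ is continuous on $[0,1]$, and $\Phi(1) = 0$. The
value $\Phi(0)$ is the left-hand side of~(\ref{extremalineq}) minus the
right-hand side.
\end{lemma}

\begin{proof}
The law of $\m{\xi}_t$ under $P_0$ does not depend on $t$.
Approximating $\psi$ by bounded continuous functions therefore shows
that $t \mapsto \psi(\m{\xi}_t)$ is continuous in $L^2(P_0)$. So is
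$t \mapsto p_A$, and hence $D_A$ is continuous. At $t = 1$, all of the
$p_A$ coincide, and the coefficients of the $D_A$ sum to zero.

At $t = 0$, $D_A(0)$ is the relative entropy of $\m{\xi}_A$ with
respect to $\m{\xi}_A^\circ$. Thus $D_\emptyset(0) = 0$ and
\begin{align*}
h(\xi_k) - h(\xi_k^\circ) & = \tfrac12 (\m{M}\m{X}\m{M})_{kk} - D_k(0), \\
h(\m{\xi}) - h(\m{\xi}^\circ) & = \tfrac12 \tr(\m{M}\m{X}) - D_{[L]}(0).
\end{align*}
Multiply the first equation by $\omega$, sum over $k$, and subtract the
second.
\end{proof}

It remains to show that $\Phi$ is nonincreasing. The next lemma is
where conditional independence is used.

\begin{lemma}
\label{derivative}
For $0 < t < 1$ there are positive semidefinite matrices $\m{\Delta}$
and $\m{\Delta}_1,\ldots,\m{\Delta}_L$ such that
\begin{equation}
\label{rows}
\m{\Delta}_k \ve{e}_k = \m{\Delta}\ve{e}_k \quad \text{for every $k$}
\end{equation}
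and
\begin{equation}
\label{phiprime}
-2\Phi'(t) = \tr\big[(\m{B}+b\m{I})\m{\Delta}\big]
 + \omega \sum_k
   \tr\big[(\m{N} - \m{M}\ve{e}_k\ve{e}_k^T\m{M})\m{\Delta}_k\big].
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the derivative of $D_A$.} Let $\m{M}_A$ be the per-sample
covariance matrix of $\ve{w}$ given $\ve{w}_A$ under $P_0$, so that
\[
\m{M}_\emptyset = \m{M}, \qquad
\m{M}_k = \m{M} - \m{M}\ve{e}_k\ve{e}_k^T\m{M}, \qquad
\m{M}_{[L]} = \m{0}.
\]
Let $\m{\zeta}_A = E_0[\m{\xi}_t|\ve{w}_A,\ve{x}]$ and
$\m{\Sigma}_A = (1-t)\m{M}_A + tb\m{I}$. Under $P_0$, the difference
$\m{\xi}_t - \m{\zeta}_A$ has law $\mathcal{N}(\m{\Sigma}_A)$ and is
independent of $(\ve{w}_A,\ve{x})$. Hence
\[
p_A = \Psi_A(\m{\zeta}_A), \qquad
\Psi_A := \psi * \mathcal{N}(\m{\Sigma}_A), \qquad
\m{\zeta}_A \sim \mathcal{N}(\m{M} - \m{\Sigma}_A).
\]
Since $\m{\Sigma}_A \succeq tb\m{I}$, the function $\Psi_A$ is smooth
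with bounded derivatives, locally uniformly in $t$. It is also bounded
away from zero. We may therefore differentiate under the expectation.

Let $\nabla_i$ be the gradient in the $i$th component, and let
\[
\mathcal{L} = \frac12 \sum_{i,j} (b\m{I} - \m{M}_A)_{ij}\,
  \nabla_i \cdot \nabla_j .
\]
The heat equation gives $\partial_t \Psi_A = \mathcal{L}\Psi_A$, and
also $\frac{d}{dt} E_0[F(\m{\zeta}_A)] =
-E_0[\mathcal{L}F(\m{\zeta}_A)]$ for each fixed smooth $F$ with bounded
derivatives. Hence
\begin{align*}
D_A'(t) & = E_0\big[(1+\log\Psi_A)\mathcal{L}\Psi_A
   - \mathcal{L}(\Psi_A \log \Psi_A)\big] \\
 & = \frac12 \sum_{i,j} (\m{M}_A - b\m{I})_{ij}\,
   E_0\left[\frac{\nabla_i\Psi_A \cdot \nabla_j\Psi_A}{\Psi_A}\right],
\end{align*}
with all functions evaluated at $\m{\zeta}_A$. In terms of
$\ve{g}^A = \nabla \log \Psi_A(\m{\zeta}_A)$, this reads
\begin{equation}
\label{Dprime}
2D_A'(t) = \tr\big[(\m{M}_A - b\m{I})\langle\ve{g}^A\rangle\big].
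\end{equation}
Write $\ve{g} = \ve{g}^{[L]}$. Convolution commutes with
differentiation, so
$\nabla\Psi_A(\m{\zeta}_A) = E_0[p_{[L]}\ve{g}|\ve{w}_A,\ve{x}]$. By
Bayes' rule,
\begin{equation}
\label{martingale}
\ve{g}^A = E[\ve{g}|\ve{w}_A,\ve{x}].
\end{equation}

\emph{Step 2: two consequences of the product form.} The matrix
$\m{\Sigma}_{[L]} = tb\m{I}$ is diagonal, so $\Psi_{[L]}$ is again a
product of $L$ factors. The first consequence is that
\begin{equation}
\label{local}
g_k \text{ is a function of } \sqrt{1-t}\,w_k + \sqrt{t}\,x_k .
\end{equation}
For the second, consider $G(\ve{a}) = E_0[\psi(\m{\xi}_t + \ve{a})]$
for $\ve{a} \in (\mathbb{R}^n)^L$. Moving the shift onto the Gaussian
density and differentiating gives
$\nabla_i \cdot \nabla_j G(\ve{0}) = X_{ij}$. But we also have
$G(\ve{a}) = E_0[\Psi_{[L]}(\m{\zeta}_{[L]} + \ve{a})]$. For
$i \ne j$, the product form then gives
$\nabla_i \cdot \nabla_j G(\ve{0}) = E[g_i \cdot g_j]$. Since the
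diagonal of $\m{B}$ is zero,
\begin{equation}
\label{cross}
\tr(\m{B}\m{X}) = \tr(\m{B}\langle\ve{g}\rangle).
\end{equation}

\emph{Step 3: centering.} Define
\[
\m{\Delta} = \langle \ve{g} - \ve{g}^\emptyset \rangle, \qquad
\m{\Delta}_k = \langle \ve{g}^k - \ve{g}^\emptyset \rangle .
\]
By~(\ref{local}), $g_k - g_k^\emptyset$ is a function of
$(w_k,\ve{x})$. With~(\ref{martingale}), this gives~(\ref{rows}).
Equations~(\ref{Dprime}) and~(\ref{cross}) give
\[
-2\Phi'(t) = \tr\big[(\m{B}+b\m{I})\langle\ve{g}\rangle\big]
 + \omega\sum_k \tr\big[(\m{M}_k - b\m{I})\langle\ve{g}^k\rangle\big]
 - (\omega L-1) \tr\big[\m{N}\langle\ve{g}^\emptyset\rangle\big].
\]
By~(\ref{martingale}),
$\langle\ve{g}\rangle = \m{\Delta} + \langle\ve{g}^\emptyset\rangle$ and
$\langle\ve{g}^k\rangle = \m{\Delta}_k +
\langle\ve{g}^\emptyset\rangle$. After these substitutions, the
coefficient of $\langle\ve{g}^\emptyset\rangle$ is
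\[
(\omega\m{M}^2 - \m{N}) + \omega(L\m{N} - \m{M}^2)
  - (\omega L - 1)\m{N} = \m{0}.
\]
What remains is~(\ref{phiprime}).
\end{proof}

We now select the augmentation.

\begin{lemma}
\label{sign}
If $b = \min(\kappa_2,\, \kappa_1\kappa_2/2)$, then the right-hand side
of~(\ref{phiprime}) is nonnegative.
\end{lemma}

\begin{proof}
Let $\nu_i = \kappa_i - b$, $i = 1,2$, be the eigenvalues of $\m{N}$.
By~(\ref{quadratic}),
\[
\omega^{-1}(\m{B}+b\m{I}) = \kappa_1\kappa_2\m{N}
  + (b^2 - \nu_1\nu_2)\m{I}.
\]
Since $\m{M} = \m{N} + b\m{I}$, equation~(\ref{rows}) gives
\[
\sum_k \ve{e}_k^T\m{M}\m{\Delta}_k\m{M}\ve{e}_k
 = \sum_k \ve{e}_k^T\m{N}\m{\Delta}_k\m{N}\ve{e}_k
   + 2b\tr(\m{N}\m{\Delta}) + b^2 \tr\m{\Delta},
\]
and also $\tr\m{\Delta} = \sum_k \ve{e}_k^T\m{\Delta}_k\ve{e}_k$. The
right-hand side of~(\ref{phiprime}), divided by $\omega$, therefore
equals
\begin{equation}
\label{twoterms}
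(\kappa_1\kappa_2 - 2b)\tr(\m{N}\m{\Delta})
  + \sum_k \tr(\m{Q}_k\m{\Delta}_k),
\end{equation}
where
\[
\m{Q}_k = \m{N} - \m{N}\ve{e}_k\ve{e}_k^T\m{N}
  - \nu_1\nu_2\,\ve{e}_k\ve{e}_k^T .
\]
The first term of~(\ref{twoterms}) is nonnegative because
$b \le \kappa_1\kappa_2/2$. We show that $\m{Q}_k \succeq 0$.

Suppose that $\kappa_1 \ge 2$. Then $b = \kappa_2$ and $\nu_2 = 0$. For
any $\ve{a} \in \mathbb{R}^L$, the Cauchy--Schwarz inequality gives
$(\ve{e}_k^T\m{N}\ve{a})^2 \le (1-b)\,\ve{a}^T\m{N}\ve{a}$, as
required.

Suppose instead that $\kappa_1 < 2$, so that $b = \kappa_1\kappa_2/2$.
Write $\kappa_1 = 1+\alpha$ and $\kappa_2 = 1-\gamma$, where
$\alpha,\gamma \in (0,1)$. Then
\[
\nu_1 = \frac{(1+\alpha)(1+\gamma)}{2}, \qquad
\nu_2 = \frac{(1-\alpha)(1-\gamma)}{2}, \qquad
\nu_1 + \nu_2 = 1 + \alpha\gamma .
\]
Let $\m{\Pi}_1$ and $\m{\Pi}_2$ be the orthogonal projections onto the
eigenspaces of $\m{M}$. Because $\m{M}$ has unit diagonal, their
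diagonal entries are $\gamma/(\alpha+\gamma)$ and
$\alpha/(\alpha+\gamma)$, respectively. Given $\ve{a}$, let
$\chi_i = \ve{e}_k^T\m{\Pi}_i\ve{a}$. By the Cauchy--Schwarz
inequality,
\[
|\m{\Pi}_1\ve{a}|^2 \ge (1+\alpha/\gamma)\chi_1^2, \qquad
|\m{\Pi}_2\ve{a}|^2 \ge (1+\gamma/\alpha)\chi_2^2 .
\]
Hence
\begin{align*}
\ve{a}^T\m{Q}_k\ve{a}
 & = \nu_1|\m{\Pi}_1\ve{a}|^2 + \nu_2|\m{\Pi}_2\ve{a}|^2
   - (\nu_1\chi_1+\nu_2\chi_2)^2 - \nu_1\nu_2(\chi_1+\chi_2)^2 \\
 & \ge \nu_1\frac{\alpha(1-\gamma^2)}{\gamma}\chi_1^2
   + \nu_2\frac{\gamma(1-\alpha^2)}{\alpha}\chi_2^2
   - 4\nu_1\nu_2\,\chi_1\chi_2 .
\end{align*}
The coefficients of $\chi_1^2$ and $\chi_2^2$ are positive, and their
product is
$\nu_1\nu_2(1-\alpha^2)(1-\gamma^2) = (2\nu_1\nu_2)^2$. The last line
is thus a perfect square.
\end{proof}

Lemmas~\ref{endpoints}--\ref{sign} give $\Phi(0) \ge \Phi(1) = 0$,
which proves Theorem~\ref{extremal}.

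\subsection{The Converse}

We state the resulting bound for a general $\m{K}$, since it will be
used again.

\begin{lemma}
\label{tangent}
Let $\ve{u}$ be a test channel such that the correlation matrix of
$\m{D}$ is balanced, with weight $\omega$. Then every finite-valued $v$
satisfying~(\ref{product}) obeys
\begin{equation}
\label{infoform}
\omega\sum_k I(y_k^n;v) - I(\ve{y}^n;v)
 \le n\Big[\omega\sum_k I(y_k;\ve{u}) - I(\ve{y};\ve{u})\Big].
\end{equation}
Consequently, for all $R \ge 0$,
\begin{equation}
\label{line}
C^\star(R) \le c(\ve{u})
  + \frac{1-\omega}{\omega L - 1}\,\big(R - r(\ve{u})\big).
\end{equation}
\end{lemma}

\begin{proof}
Rescale the sources so that $\m{D}$ equals its correlation matrix
$\m{M}$. This changes no mutual information. Since
$\m{K}^{-1} = \m{M}^{-1} - \m{\Lambda}$, the density of $\ve{y}^n$
given $v = a$, with respect to $\mathcal{N}(\m{M})$, is proportional to
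\[
\prod_k \varphi_{k,a}(y_k^n) \exp\big(\lambda_k |y_k^n|^2/2\big).
\]
Its logarithm is bounded above by a quadratic, and the conditional
second moments are finite. The relative entropy is therefore finite.
Applying Theorem~\ref{extremal} and averaging over $a$ gives
\[
\omega\sum_k h(y_k^n|v) - h(\ve{y}^n|v)
 \ge n\Big[\omega\sum_k h(y_k|\ve{u}) - h(\ve{y}|\ve{u})\Big].
\]
This is equivalent to~(\ref{infoform}).

Let $\mu = (1-\omega)/(\omega L-1)$, which is positive.
By~(\ref{cdef}) and~(\ref{rdef}), the left-hand side
of~(\ref{infoform}) is $(\omega L-1)(c(v) - \mu r(v))$, and similarly
for the right-hand side. For a protocol that achieves $(R,C)$ to within
$\epsilon$, Lemma~\ref{protocol} now yields
\begin{align*}
\log S - \epsilon \le H(s_1|f)
 & \le n\big[c(\ve{u}) - \mu r(\ve{u})\big] + \mu r(v) + 2\eta \\
 & \le n\big[c(\ve{u}) + \mu(R+\epsilon-r(\ve{u}))\big]
   + 2(1+\mu)(\log 2 + \epsilon\log S).
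\end{align*}
For small $\epsilon$, collect the terms in $\log S$ and divide by $n$.
Letting $n \to \infty$ and then $\epsilon \to 0$ gives~(\ref{line}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the test channel of Lemma~\ref{evaluate}. That lemma gives
$C^\star(R(\theta)) \ge C(\theta)$. The correlation matrix of $\m{D}$
is balanced, so~(\ref{line}) at $R = R(\theta)$ gives the reverse
inequality.
\end{proof}

\subsection{Reprise}

A conversation, however long, can only multiply the source density by
one factor for each terminal. It therefore leaves the Gaussian coupling
between the terminals intact. Theorem~\ref{extremal} says that this
coupling forces some dependence to survive unless the conversation
removes a good deal of entropy. Surviving dependence is lost key, and
removing entropy costs discussion.

To prove that theorem, we rotate the source into an augmented Gaussian
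copy. Revealing $\ve{x}$ leaves independent noises, so the product form
persists along the whole path. The derivative splits into the two terms
of~(\ref{twoterms}). The first requires that the augmentation leave
little noise, and the second that it leave enough. The value of $b$ in
Lemma~\ref{sign} meets both requirements.

\section{Asymmetric Sources}
\label{unequal}

Lemma~\ref{tangent} requires symmetry only after quantization, and
unequal quantizers can sometimes supply it. Suppose that $\m{K}^{-1}$
is a diagonal matrix plus $\sigma\ve{a}\ve{a}^T$, where
$\sigma = \pm 1$ and no entry of $\ve{a}$ is zero. This covers
observations of a common signal with unequal nonzero gains and unequal
noise levels. For $L = 3$, it covers every $\m{K}$ whose inverse has no
zero entry.

After replacing $y_k$ with $a_k y_k$, we may write
\[
\m{K}^{-1} = \diag(\tau_1,\ldots,\tau_L) + \sigma\ve{1}\ve{1}^T .
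\]
For $\tau \ge \max_k \tau_k$, let $\ve{u}_\tau$ be the test channel
with $\lambda_k = \tau - \tau_k$. Then
$\m{D} = (\tau\m{I} + \sigma\ve{1}\ve{1}^T)^{-1}$, whose correlation
coefficients all equal $\theta = -\sigma/(\tau + (L-1)\sigma)$. Thus
\begin{align*}
c(\ve{u}_\tau) & = \frac{T(\ve{y})}{L-1} + \frac12 \log(1-\theta)
   + \frac{\log(1+(L-1)\theta)}{2(L-1)}, \\
r(\ve{u}_\tau) & = \frac12
   \log\big[\tau^{L-1}(\tau+\sigma L)\det\m{K}\big] - c(\ve{u}_\tau).
\end{align*}

\begin{theorem}
\label{asym}
For such a source, $C^\star(r(\ve{u}_\tau)) \le c(\ve{u}_\tau)$, with
equality whenever the rates~(\ref{rates}) satisfy~(\ref{decode}).
Equality holds for all sufficiently large $\tau$ if
\begin{equation}
\label{typeS}
\frac{1}{|B|}\Big[\sum_{k \in B} h(y_k) - h(\ve{y}_B|\ve{y}_{B^c})\Big]
 > \frac{T(\ve{y})}{L-1}
 \quad \text{whenever } 1 \le |B| \le L-2 .
\end{equation}
In that case $C^\star(R)$ is determined for all sufficiently large $R$.
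\end{theorem}

\begin{proof}
The first statement follows from Lemma~\ref{tangent} and
Proposition~\ref{inner}. Let $\ell = \frac12\log(\tau/2\pi e)$. As
$\tau \to \infty$, we have $\tau\m{D} \to \m{I}$, and so
\[
R_k = h(y_k) + \ell - \frac{T(\ve{y})}{L-1} + o(1).
\]
The right-hand side of~(\ref{decode}) is
$h(\ve{y}_B|\ve{y}_{B^c}) + |B|\ell + o(1)$. Hence~(\ref{typeS})
implies~(\ref{decode}) for $|B| \le L-2$ and large $\tau$. For
$|B| = L-1$, it always holds. Finally, $r(\ve{u}_\tau)$ is continuous
and tends to infinity.
\end{proof}

Condition~(\ref{typeS}) is familiar from the problem with unlimited
discussion, whose capacity is a minimum over partitions of the
terminals. It holds whenever the partition into singletons is the only
minimizer~\cite{MKS}. For a symmetric source, the bracket
in~(\ref{typeS}) is strictly concave in $|B|$, so the condition holds
there and at all nearby sources. For $L = 3$ it says that
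$I(y_k;\ve{y}_{[3]\setminus k}) > T(\ve{y})/2$ for each $k$.

\section{Logarithmic Loss}
\label{logloss}

Theorem~\ref{extremal} also applies to compression. Suppose that the
terminals converse as before, and that a decoder hears $f$ and nothing
else. For each $k$ and each time $i$, the decoder outputs a density
$\hat{p}_{k,i}$, subject to
\[
\frac{1}{n}\sum_{i=1}^n E\big[-\log \hat{p}_{k,i}(y_k^n(i))\big]
  \le \delta \quad \text{for every } k .
\]
Courtade and Weissman~\cite{CW} solved the noninteractive version of
this problem for two finite sources, and left open the case of more
encoders.

\begin{theorem}
\label{loglossthm}
Let $\m{K}$ be balanced, let $\lambda \ge 0$, and let $d$ be the common
diagonal entry of $\m{D} = (\m{K}^{-1}+\lambda\m{I})^{-1}$. At
$\delta = \frac12\log(2\pi e d)$, the minimum sum rate is
$\frac12 \log\det(\m{I}+\lambda\m{K})$, with or without interaction.
\end{theorem}

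\begin{proof}
The matrix $\m{D}$ has two distinct eigenvalues and the same spectral
projections as $\m{K}$. These projections have constant diagonals, so
$\m{D}/d$ is balanced. The loss constraint implies that
$h(y_k^n|f) \le n\delta$, that is, $I(y_k^n;f) \ge nI(y_k;\ve{u})$.
Applying~(\ref{infoform}) with $v = f$ gives
\[
H(f) \ge I(\ve{y}^n;f) \ge nI(\ve{y};\ve{u})
  = \frac{n}{2}\log\det(\m{I}+\lambda\m{K}).
\]
Conversely, Berger--Tung coding~\cite{EK} attains mean squared error
$d$ at this sum rate without interaction. The decoder outputs the
Gaussian density of variance $d$ centered at its estimate.
\end{proof}

The last step turns any code for squared error into a code for
logarithmic loss. Theorem~\ref{loglossthm} therefore implies the known
equal-distortion sum rates under squared error for symmetric
sources~\cite{WTV,WCW} and for balanced ones~\cite{YX}.

\section{Concluding Remarks}
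\label{remarks}

We have found the complete tradeoff between discussion and key for
symmetric Gaussian sources, and shown that one round of quantization
and binning attains it. We end with a comment on the method and one on
its limits.

\subsection{The Choice of Latent Variable}

For a positive correlation $\theta$, the choice $b = \kappa_2$ makes
$\ve{x}$ a single common factor. This is the augmentation
of~\cite{WTV}, and Lemma~\ref{sign} uses it when
$\theta \ge 1/(L-1)$. For weaker or negative correlations, the lemma
uses a latent vector of full rank, which reveals more than conditional
independence requires. This second regime cannot be avoided, because
$\theta \to 0$ as $R \to \infty$.

Differentiating along a path that ends at a Gaussian goes back to
Stam~\cite{Stam}; see~\cite{LV} for its use in multiterminal problems.
Rotations of two copies of a source underlie the proofs of Geng and
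Nair~\cite{GN} and of Courtade~\cite{Courtade}. What we add is the
conditioning on a tuned latent variable, which keeps such a path within
the class of product densities.

\subsection{General Covariances}

We have not determined $C^\star(R)$ for an arbitrary $\m{K}$. Our proof
of Lemma~\ref{sign} relies on~(\ref{quadratic}). In addition,
when~(\ref{decode}) fails for a small set $B$, some terminals may need
others to relay for them, and Proposition~\ref{inner} does not allow
this. A general solution may thus need both a new inequality and a new
scheme.

\appendix

\section{Proof of Proposition~\ref{inner}}
\label{directapp}

Fix $\epsilon > 0$ and increase each $R_k$ by $\epsilon$. Let
$\bar{y}_k$ be a finite quantization of $y_k$, and let $\bar{u}_k$ be a
finite quantization of $\sqrt{\lambda_k}\,\bar{y}_k + z_k$. By the
usual discretization argument~\cite[Ch.~3]{EK}, the quantizers can be
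taken so fine that~(\ref{decode}) holds strictly for
$(\bar{\ve{y}},\bar{\ve{u}})$ and all nonempty $B$, and that
$I(\bar{\ve{y}};\bar{\ve{u}}) \ge I(\ve{y};\ve{u}) - \epsilon$.

We use the Berger--Tung coding theorem with decoder side
information~\cite{HK,Gastpar}. Under these strict inequalities, random
codebooks with random bins of rates $R_k$ have two properties with
probability tending to one. The selected codewords $\bar{\ve{u}}^n$ are
jointly typical with $\bar{\ve{y}}^n$. Also, a decoder that knows
$\bar{y}_j^n$ and the bin indices $f$ recovers $\bar{\ve{u}}^n$. A
union bound over $j$ gives one code that serves all $L$ terminals. For
large $n$, joint typicality and Fano's inequality give
\[
H(\bar{\ve{u}}^n) \ge I(\bar{\ve{y}}^n;\bar{\ve{u}}^n)
  \ge n\big(I(\ve{y};\ve{u}) - 2\epsilon\big),
\qquad
H(\bar{\ve{u}}^n|\bar{y}_j^n,f) \le n\epsilon .
\]

Now use this code on many independent blocks. Along with its bin
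indices, each terminal announces a random hash of its codewords, at
$2n\epsilon$ nats per block. By the Slepian--Wolf theorem, every
terminal recovers all of the codewords in all blocks with probability
tending to one.

Finally, we use privacy amplification~\cite[Ch.~17]{CK}. Suppose that
an eavesdropper sees the second components of an i.i.d.\ sequence of
finite-valued pairs $(a,f)$, together with a further message of rate
$R'$. Then a key of any rate below $H(a|f) - R'$ can be computed from
the first components, with $\log S$ minus its equivocation tending to
zero. Taking $a = \bar{\ve{u}}^n$ gives a key rate of at least
$I(\ve{y};\ve{u}) - R - (3L+3)\epsilon$, with discussion rate at most
$R + 3L\epsilon$. No message depends on another terminal's message.
Since $\epsilon$ is arbitrary, the proposition follows.

\section{Reduction to Bounded Factors}
\label{limitapp}

We show that it suffices to prove Theorem~\ref{extremal} when each
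$\psi_k$ is bounded above and bounded away from zero.

Finite relative entropy with respect to a Gaussian law implies finite
second moments. By the two identities in the proof of
Lemma~\ref{endpoints}, the left-hand side of~(\ref{extremalineq}) is a
continuous function of the second moments of $\m{\xi}$ and of the
quantities $E_0[p_A\log p_A]$, where
$p_A = E_0[\psi(\ve{w})|\ve{w}_A]$. Each of the latter is finite, by
Jensen's inequality. It is enough to approximate $\psi$ by products for
which these quantities converge and whose integrals tend to one.

First replace each $\psi_k$ with $\min(\psi_k,m)$ and let
$m \to \infty$. The resulting functions $p_A^{(m)}$ increase to $p_A$,
and
\[
-1/e \le p_A^{(m)}\log p_A^{(m)} \le \max(p_A\log p_A,\,0).
\]
Dominated convergence applies to these terms, and monotone convergence
applies to the integral and the second moments. We may thus assume that
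the $\psi_k$ are bounded.

Next replace each $\psi_k$ with $\psi_k + 1/m$. The products are
uniformly bounded and converge pointwise to $\psi$, so dominated
convergence applies again.

\end{document}
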